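\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title{A Short Proof of the Central Limit Theorem for U-Statistics of Strongly Mixing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dehling and Wendler \cite{dw} derived a CLT for U-statistics of strongly mixing observations from Bradley's coupling theorem and a covariance inequality for four indices. We give a proof that needs neither. Replacing only the earlier argument of the kernel by a copy independent of the future makes distant rows of the degenerate part orthogonal, and the error of this replacement has to be controlled only in $L^1$. The argument covers absolute regularity at the same time and allows slower mixing rates. An $L^2$ version of it also gives the consistency of the circular block bootstrap.
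\end{abstract}

\section{U-Statistic CLT}

Let $(X_n)_{n\in\mathbb N}$ be a stationary sequence of real random variables with marginal distribution $F$, and let $h:\mathbb R^2\to\mathbb R$ be symmetric and measurable. Many estimators, among them the sample variance, are U-statistics
\[
U_n(h)=\frac{2}{n(n-1)}\sum_{1\le i<j\le n}h(X_i,X_j).
\]
Put $\theta=\iint h\,dF\,dF$ and
\[
h_1(x)=\int h(x,y)\,dF(y)-\theta,\qquad h_2(x,y)=h(x,y)-h_1(x)-h_1(y)-\theta .
\]
Hoeffding's decomposition \cite{hoef} reads
\begin{equation}\label{hoeffding}
\sqrt n\,\bigl(U_n(h)-\theta\bigr)=\frac{2}{\sqrt n}\sum_{i=1}^n h_1(X_i)+\sqrt n\,U_n(h_2),
\end{equation}
and the kernel $h_2$ is degenerate:
\begin{equation}\label{degenerate}
\int h_2(x,y)\,dF(y)=\int h_2(y,x)\,dF(y)=0\quad\text{for $F$-almost all }x.
\end{equation}
The linear part in \eqref{hoeffding} is covered by classical limit theorems, so the problem is to show that $\sqrt n\,U_n(h_2)$ vanishes. Dependence will be measured by
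\begin{align*}
\alpha(Y,Z)&=\sup_{B,B'}\bigl|P[Y\in B,Z\in B']-P[Y\in B]P[Z\in B']\bigr|,\\
\beta(Y,Z)&=E\sup_B\bigl|P[Y\in B\mid Z]-P[Y\in B]\bigr|.
\end{align*}
Taking $Y=(X_1,\dots,X_k)$, $Z=(X_j)_{j\ge k+m}$ and the supremum over $k$ gives the coefficients $\alpha(m)\le\beta(m)$ of strong mixing and of absolute regularity.

Under absolute regularity the CLT is due to Yoshihara \cite{yosh}; for refinements see Arcones \cite{arco} and Giraudo \cite{gir1,gir2}. Dehling and Wendler \cite{dw} reached strong mixing by means of the following condition. Here $\mathcal P$ is the family consisting of $F\times F$ and the distributions of $(X_1,X_k)$, $k\ge1$.

\begin{defi}
The kernel $h$ is $\mathcal P$-Lipschitz-continuous if, for some $L>0$,
\[
E\bigl[|h(X,Y)-h(X',Y)|\,\mathbf 1_{\{|X-X'|\le\epsilon\}}\bigr]\le L\epsilon
\]
whenever $\epsilon>0$ and the distributions of $(X,Y)$ and $(X',Y)$ belong to $\mathcal P$.
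\end{defi}

The proofs in \cite{yosh} and \cite{dw} expand $E[U_n^2(h_2)]$ as a sum over four indices, bound each term by a generalized covariance inequality, and sort the quadruples by their order and their gaps. Under strong mixing, that inequality is obtained from Bradley's coupling theorem \cite{brad} and a truncation of the kernel. B\"ucher and Staud \cite{buec} also rely on Bradley's theorem. Beutner and Z\"ahle \cite{beut} use weighted empirical processes instead, under different assumptions on the kernel.

We couple first and take second moments afterwards. There is then no truncation of the kernel and no sum over four indices, and the crudest comparison of $\beta$ with $\alpha$ takes the place of Bradley's theorem. Throughout, $\delta>0$ is fixed, and
\[
p=2+\delta,\qquad q=\frac{2+\delta}{1+\delta}
\]
are conjugate exponents. Our standing assumption is that of \cite{dw}:
\begin{equation}\label{moment}
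\sup_{Q\in\mathcal P}\int|h|^{p}\,dQ<\infty .
\end{equation}

\begin{thm}\label{clt}
Assume \eqref{moment}, $\sum_m\alpha(m)^{\delta/(2+\delta)}<\infty$, and one of the conditions
\begin{itemize}
\item[(a)] $\beta(m)=O(m^{-\rho})$ with $2\rho>q$;
\item[(b)] $h$ is $\mathcal P$-Lipschitz-continuous, $E|X_1|^\gamma<\infty$ for some $\gamma>0$, and $\alpha(m)=O(m^{-\rho})$ with $2\rho>1+q+q/\gamma$.
\end{itemize}
Then
\[
\sqrt n\,\bigl(U_n(h)-\theta\bigr)\xrightarrow{\mathcal D}N(0,4\sigma_\infty^2),
\]
where $\sigma_\infty^2=\var[h_1(X_1)]+2\sum_{k\ge1}\cov[h_1(X_1),h_1(X_{1+k})]$.
\end{thm}

\begin{rem}\label{compare}
This contains Theorem 1.8 of \cite{dw}, whose hypotheses are \eqref{moment} and one of
\begin{itemize}
\item[(a$'$)] $\beta(m)=O(m^{-\rho})$ with $\rho=\frac{2+\delta'}{\delta'}$ for some $\delta'\in(0,\delta)$;
\item[(b$'$)] as (b), but with $\rho>\frac{3\gamma\delta+\delta+5\gamma+2}{2\gamma\delta}$, that is, $2\rho>3+\frac5\delta+\frac{2+\delta}{\gamma\delta}$.
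\end{itemize}
Indeed, in both cases $\rho>(2+\delta)/\delta$, so the series of mixing coefficients converges. Since $q<2$ and $q<(2+\delta)/\delta$, (a$'$) implies (a) and (b$'$) implies (b). For a bounded kernel and $\gamma=1$, for example, the requirement $\rho>2$ is relaxed to $\rho>3/2$.
\end{rem}

\section{Bootstrap for U-Statistics}

The covariance inequality has a second use in \cite{dw}, namely for the circular block bootstrap of Politis and Romano \cite{poli}. It can be avoided there too. Nothing in this section is needed for Theorem \ref{clt}.

Given a block length $l\le n$, let $b=\lfloor n/l\rfloor$ and $B_u=\{u,\dots,u+l-1\}$, reduced modulo $n$ to a subset of $\{1,\dots,n\}$. Draw $T_1,\dots,T_b$ uniformly from $\{1,\dots,n\}$, independently of each other and of the data. The observations in $B_{T_1},\dots,B_{T_b}$ form the sample $X_1^\star,\dots,X_{bl}^\star$, with U-statistic $U_n^\star(h)$. A star on $P$, $E$ or $\var$ means conditioning on the data. The next statement is Theorem 2.1 of \cite{dw}, with $l=O(n^{1-\epsilon})$ relaxed to $l=o(n)$.

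\begin{thm}\label{boot}
Assume \eqref{moment} and either (a$'$) or (b$'$). If $l\to\infty$ and $l/n\to0$, then
\[
\var^\star\bigl[\sqrt{bl}\,U_n^\star(h)\bigr]-\var\bigl[\sqrt n\,U_n(h)\bigr]\to0
\]
in probability. If moreover $\sigma_\infty^2>0$, then in probability
\[
\sup_{x\in\mathbb R}\Bigl|P^\star\bigl[\sqrt{bl}\,(U_n^\star(h)-E^\star U_n^\star(h))\le x\bigr]-P\bigl[\sqrt n\,(U_n(h)-\theta)\le x\bigr]\Bigr|\to0 .
\]
\end{thm}

The condition $\sigma_\infty^2>0$ is not written out in \cite{dw}, but it cannot be dropped. For independent random signs and $h(x,y)=xy$, the statistic $(n-1)U_n(h)=n\bar X^2-1$ has the limit $W^2-1$ with $W$ standard normal. Its centered bootstrap version is asymptotically distributed as $(W+z)^2-1-z^2$ with $z=\sqrt n\,\bar X$.

\section{Auxiliary Results}

From now on the assumptions of Theorem \ref{clt} are in force, and $C$ denotes constants that depend only on $h$, the process and the parameters in these assumptions. By Jensen's inequality $\|h_1(X_1)\|_p<\infty$, so \eqref{moment} also holds for $h_2$.

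We quote two classical facts about ordinary sums. Let $Ef(X_1)=0$ and $\|f(X_1)\|_p<\infty$. Davydov's inequality \cite{davy} states that $|E[f(X_j)f(X_{j+k})]|\le C\alpha(k)^{\delta/(2+\delta)}\|f(X_1)\|_p^2$ for $k\ge1$, with $C$ independent of $f$. Hence, for every finite $J\subset\mathbb N$,
\begin{equation}\label{davydov}
E\Bigl(\sum_{j\in J}f(X_j)\Bigr)^2\le C\,|J|\,\|f(X_1)\|_p^2 .
\end{equation}
Ibragimov's CLT \cite[Theorem 1.7]{ibra} states that, when $\sum_m\alpha(m)^{\delta/(2+\delta)}<\infty$, the sum $n^{-1/2}\sum_{j\le n}f(X_j)$ has a centered normal limit with variance $Ef^2(X_1)+2\sum_{k\ge1}E[f(X_1)f(X_{1+k})]$. (If this number is $0$, the sum tends to $0$ in $L^2$.)

\subsection{Coupling of One Argument}

Let $V_1,V_2,\dots$ be independent uniform random variables, independent of the process, and put $\mathcal F_i=\sigma(X_j,V_j:j\ge i)$.

\begin{lem}\label{coupling}
There is a $\tau>1/2$ with the following property. For all $i,m\in\mathbb N$ there is an $\mathcal F_i$-measurable random variable $X_i'$ with distribution $F$, independent of $\mathcal F_{i+m}$, such that
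\[
\|h_2(X_i,X_j)-h_2(X_i',X_j)\|_1\le Cm^{-\tau}\qquad\text{for all }j\ge i+m.
\]
\end{lem}

The construction, which we spell out, is Berbee's maximal coupling \cite{berb}. Applying it to a discretized variable is Bradley's idea \cite{brad}, and combining it with $\mathcal P$-Lipschitz-continuity is the idea of \cite{dw}.

\subsection{Bounds for the Degenerate Part}

For a finite set $A\subset\mathbb N^2$ write $S(A)=\sum_{(i,j)\in A}h_2(X_i,X_j)$. We call $j-i$ the lag of $(i,j)$.

\begin{lem}\label{key}
If $m\ge1$ is real and all pairs in $A$ have lag at least $m$, then
\[
\|S(A)\|_1\le C\bigl(|A|\,m^{-\tau}+\sqrt{m|A|}\,\bigr).
\]
\end{lem}

Behind this lies the familiar fact that, for independent data, the rows of a degenerate U-statistic are martingale differences (Hoeffding \cite{hoe2}). Coupling inside the statistic is also used by Giraudo \cite{gir1}, who replaces whole blocks by independent ones and assumes $m^2\beta(m)\to0$. We leave the later argument of the kernel untouched, and we will let the gap $m$ grow with the lag.

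The last lemma serves only for the bootstrap and is proved together with Theorem \ref{boot}.

\begin{lem}\label{rectangle}
Under (a$'$) or (b$'$) there is an $\eta\in(0,1/2]$ such that, for all integers $1\le v\le w$ and all intervals $I,J\subset\mathbb N$ with $|I|\le v$ and $|J|\le w$,
\[
\|S(I\times J)\|_2\le Cv^{1/2}w^{1-\eta}.
\]
\end{lem}

\section{Proofs}

Sections \ref{secaux} and \ref{secclt} contain the complete proof of the CLT.

\subsection{Auxiliary Results}\label{secaux}

\begin{proof}[Proof of Lemma \ref{coupling}]
Let $Z=(X_j)_{j\ge i+m}$ and $\xi=\pi(X_i)$, where $\pi:\mathbb R\to\mathbb R$ is chosen below. Let $\mu$ be the law of $\xi$ and $\mu_Z$ its conditional law given $Z$. Keep $\xi$ with probability $\frac{d(\mu\wedge\mu_Z)}{d\mu_Z}(\xi)$, and otherwise redraw it from the normalized measure $(\mu-\mu_Z)^+$. The result $\xi'$ has conditional law $\mu\wedge\mu_Z+(\mu-\mu_Z)^+=\mu$ given $Z$. Then draw $X_i'$ from $F$ conditioned on $\pi=\xi'$. Using $V_i$ for these random choices, we get an $\mathcal F_i$-measurable $X_i'$ with distribution $F$. It is independent of $Z$, hence of $\mathcal F_{i+m}$, and
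\[
P[\pi(X_i)\ne\pi(X_i')]\le E\bigl[(\mu_Z-\mu)^+(\mathbb R)\bigr]=\beta(\xi,Z).
\]
Fix $j\ge i+m$ and put $\Delta=h_2(X_i,X_j)-h_2(X_i',X_j)$. The distributions of both pairs belong to $\mathcal P$, so $\|\Delta\|_p\le C$.

In case (a) let $\pi$ be the identity. H\"older's inequality gives $\|\Delta\|_1\le C\beta(m)^{1/q}$, so $\tau=\rho/q$ works.

In case (b) let $0<\epsilon\le1$ and $R=\epsilon^{-q/\gamma}$. Cut $[-R,R]$ into $\lceil 2R/\epsilon\rceil$ intervals of length at most $\epsilon$, and regard the rest of the line as one more cell. Let $\pi$ label these $K\le4\epsilon^{-1-q/\gamma}$ cells. By Markov's inequality,
\[
P[|X_i-X_i'|>\epsilon]\le\beta(\xi,Z)+P[|X_i|>R]\le\beta(\xi,Z)+C\epsilon^q .
\]
Moreover,
\[
|\Delta|\le|h(X_i,X_j)-h(X_i',X_j)|+\int|h(X_i,y)-h(X_i',y)|\,dF(y).
\]
So $\mathcal P$-Lipschitz-continuity, used once with $Y=X_j$ and once with an independent $Y$, shows that the event $\{|X_i-X_i'|\le\epsilon\}$ contributes at most $2L\epsilon$ to $E|\Delta|$. With H\"older's inequality on its complement,
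\begin{equation}\label{error}
\|\Delta\|_1\le C\bigl(\epsilon+\beta(\xi,Z)^{1/q}\bigr).
\end{equation}
Put $d_k=P[\xi=k\mid Z]-P[\xi=k]$. Then
\begin{equation}\label{crude}
\beta(\xi,Z)=\sum_{k=1}^K Ed_k^+=\sum_{k=1}^K\cov\bigl[\mathbf 1_{\{\xi=k\}},\mathbf 1_{\{d_k>0\}}\bigr]\le K\alpha(m).
\end{equation}
Choose $\tau=\rho/(1+q+q/\gamma)>1/2$ and $\epsilon=m^{-\tau}$. Then $K\alpha(m)\le C\epsilon^q$, and \eqref{error} gives $\|\Delta\|_1\le Cm^{-\tau}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Rounding up, we may assume that $m$ is an integer. Let $A_i=\{j:(i,j)\in A\}$ and, with $X_i'$ from Lemma \ref{coupling},
\[
D_i=\sum_{j\in A_i}h_2(X_i',X_j).
\]
Then $\|S(A)-\sum_iD_i\|_1\le C|A|m^{-\tau}$.

We use the independence of $X_i'$ and $\mathcal F_{i+m}$ twice. Conditioning on $X_i'$ and applying \eqref{degenerate}, \eqref{davydov} and \eqref{moment}, we get
\[
ED_i^2=\int E\Bigl(\sum_{j\in A_i}h_2(x,X_j)\Bigr)^2dF(x)\le C|A_i|\int\|h_2(x,X_1)\|_p^2\,dF(x)\le C|A_i| .
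\]
Conditioning on $\mathcal F_{i+m}$ and applying \eqref{degenerate}, we get $E[D_i\mid\mathcal F_{i+m}]=0$. As $D_k$ is $\mathcal F_k$-measurable, $E[D_iD_k]=0$ for $k\ge i+m$. Therefore
\[
E\Bigl(\sum_iD_i\Bigr)^2\le\sum_{|i-k|<m}\frac{ED_i^2+ED_k^2}{2}\le2m\sum_iED_i^2\le Cm|A|.\qedhere
\]
\end{proof}

\subsection{U-Statistic CLT}\label{secclt}

\begin{proof}[Proof of Theorem \ref{clt}]
We may assume $\tau\le1$. Fix $s\in\mathbb N$ with $1/s<\tau-1/2$ and let $\lambda=n^{1/s}$. Divide the pairs $1\le i<j\le n$ into the $s$ bands
\[
m\le j-i<\lambda m,\qquad m=1,\lambda,\dots,\lambda^{s-1}.
\]
Such a band $A$ has at most $n\lambda m$ elements, and $m\le n/\lambda$. By Lemma \ref{key},
\[
\|S(A)\|_1\le C\bigl(n\lambda m^{1-\tau}+m\sqrt{n\lambda}\,\bigr)\le Cn^{3/2}\bigl(\lambda n^{1/2-\tau}+\lambda^{-1/2}\bigr)=o(n^{3/2}).
\]
Since $s$ does not depend on $n$, we conclude that $E|\sqrt n\,U_n(h_2)|\to0$. Now apply Ibragimov's CLT to the linear part of \eqref{hoeffding} and use Slutsky's lemma.
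\end{proof}

\subsection{Bootstrapping U-Statistics}

\begin{proof}[Proof of Lemma \ref{rectangle}]
We first show that Lemma \ref{coupling} holds with some $\tau>(1+\delta)/\delta$. Under (a$'$) this is true of $\tau=\rho/q$. Under (b$'$) we sharpen \eqref{crude} as Bradley \cite{brad} does. Since $\sum_kd_k=0$, every $e\in\{-1,1\}^K$ satisfies
\[
E\Bigl|\sum_ke_kd_k\Bigr|=4E\Bigl(\sum_{k:\,e_k=1}d_k\Bigr)^+\le4\alpha(m).
\]
Khintchine's inequality $(\sum_kd_k^2)^{1/2}\le C2^{-K}\sum_e|\sum_ke_kd_k|$ and the Cauchy--Schwarz inequality now give $\beta(\xi,Z)\le C\sqrt K\alpha(m)$. So \eqref{error} yields $\|\Delta\|_1\le C\epsilon$ for $\epsilon=m^{-\tau}$ and $\tau=\rho/(q+\frac12+\frac q{2\gamma})$. The inequality in (b$'$) says exactly that this $\tau$ exceeds $(1+\delta)/\delta$.

By H\"older's inequality, $E\Delta^2\le(E|\Delta|)^{\delta/(1+\delta)}(E|\Delta|^p)^{1/(1+\delta)}$. Hence $\|\Delta\|_2\le Cm^{-\tau'}$ for some $\tau'\in(1/2,1]$, and the proof of Lemma \ref{key} gives
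\[
\|S(A)\|_2\le C\bigl(|A|m^{-\tau'}+\sqrt{m|A|}\,\bigr)
\]
if all lags in $A$ are at least $m$.

The positive lags in $I\times J$ lie in $\{k+1,\dots,k+2w-1\}$ for some $k\ge0$, and each occurs at most $v$ times. Fix $s\in\mathbb N$ with $1/s<\tau'-1/2$, let $\lambda=(2w)^{1/s}$, and use the bands $m\le j-i-k<\lambda m$ for $m=1,\lambda,\dots,\lambda^{s-1}$. Each of them contributes at most
\[
C\bigl(v\lambda m^{1-\tau'}+m\sqrt{v\lambda}\,\bigr)\le Cv^{1/2}w\bigl(\lambda w^{1/2-\tau'}+\lambda^{-1/2}\bigr)\le Cv^{1/2}w^{1-\eta},
\]
where $\eta=\min\{\tau'-\frac12-\frac1s,\frac1{2s}\}$. As $h_2$ is symmetric, the same bound holds for the negative lags. The diagonal contributes at most $Cv\le Cv^{1/2}w^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boot}]
For the linear part we use the consistency of the circular block bootstrap for the mean \cite[Theorems 3.1 and 3.2]{lahi}. It states that if $\|h_1(X_1)\|_p<\infty$, $\sum_m\alpha(m)^{\delta/(2+\delta)}<\infty$, $l\to\infty$ and $l/n\to0$, then the conditional variance of $(bl)^{-1/2}\sum_{i\le bl}(h_1(X_i^\star)-E^\star h_1(X_i^\star))$ tends to $\sigma_\infty^2$ in probability. If $\sigma_\infty^2>0$, its conditional distribution function also tends uniformly, in probability, to that of $N(0,\sigma_\infty^2)$.

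Lemma \ref{rectangle} with $I=J=\{1,\dots,n\}$ gives, after removal of the diagonal, $\|\sqrt n\,U_n(h_2)\|_2\to0$. Thus $\var[\sqrt n\,U_n(h)]\to4\sigma_\infty^2$. By Hoeffding's decomposition, Theorem \ref{clt} and Slutsky's lemma, it remains to prove that $\var^\star[\sqrt{bl}\,U_n^\star(h_2)]\to0$ in probability.

Put $G(u,u')=S(B_u\times B_{u'})$ and
\[
\bar G(u)=\frac1n\sum_{u'=1}^nG(u,u')=\frac ln\,S(B_u\times\{1,\dots,n\}).
\]
Every $B_u$ consists of at most two intervals, so Lemma \ref{rectangle} gives $\|G(u,u')\|_2\le Cl^{3/2-\eta}$ and $\|\bar G(u)\|_2\le Cl^{3/2}n^{-\eta}$. We have
\[
bl(bl-1)\,U_n^\star(h_2)=2\sum_{r<t}G(T_r,T_t)+\sum_{t}G(T_t,T_t)-\sum_{i}h_2(X_i^\star,X_i^\star).
\]
The last two sums have unconditional $L^2$-norm at most $C(bl^{3/2-\eta}+n)\le Cn^{3/2-\eta}$. In the first sum, terms without a common index are independent given the data, so
\begin{align*}
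E\var^\star\Bigl[\sum_{r<t}G(T_r,T_t)\Bigr]&\le b^2E\bigl[G(T_1,T_2)^2\bigr]+b^3E\bigl[\bar G(T_1)^2\bigr]\\
&\le C\bigl(b^2l^{3-2\eta}+b^3l^3n^{-2\eta}\bigr)\le Cn^{3-2\eta}.
\end{align*}
Since $bl\ge n/2$, it follows that $E\var^\star[\sqrt{bl}\,U_n^\star(h_2)]=O(n^{-2\eta})$.
\end{proof}

\end{document}
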